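\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Bb}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Kb}{\mathbf K}
\newcommand{\Cv}{\mathbf C}
\newcommand{\Sv}{\mathbf S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\sect}[1]{\par\vspace{7mm}\textbf{\boldmath #1}\par\nobreak}
\newcommand{\subs}[1]{\par\vspace{2mm}\textbf{\boldmath #1}}
\newenvironment{stat}[1]{\par\vspace{1mm}\textbf{#1.}\ \slshape}{\par\vspace{1mm}}
\newenvironment{pf}[1][Proof]{\par\textsl{#1.}\ }{\hfill$\square$\par}

\begin{document}

\begin{center}
\textbf{AFFINE QUANTUM GROUPS}\\[1mm]
\textbf{AND THE FIXED POINTS OF THE STEINBERG VARIETY}
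\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\textbf{Introduction.}
This note gives a short proof of the theorem of Ginzburg and Vasserot on the
quantum loop algebra $\Ub$ of $\mathfrak{gl}(n)$ and the Steinberg variety $Z$ of
$n$-step flags in $\CC^d$. The theorem was announced in [GV] and proved in
[V, Theorems 1 and 2]. It says that certain explicit classes define a
homomorphism $\Psi:\Ub\to K^G(Z)$ (Theorem 1 below), and that $\Psi$ is onto when
$q$ is not a root of unity (Theorem 2). In [V] the surjectivity comes from an
induction over all orbits of pairs of partial flags, modelled on [BLM]. This
requires an excess intersection formula for conormal bundles, and a study of the
composition of orbits by means of matrices, 3-arrays and the Bruhat order. The
extension to roots of unity in [S] relies on that induction, and an analogue of
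its conclusion is used in type $C$ in [LSX]. Another approach goes through the
affine $q$-Schur algebra, which is shown to be a quotient of $\Ub$ in [DDF] by
means of Hall algebras, and is identified with $K^G(Z)$ in [LXY].

We use none of these results. The only convolution that we compute geometrically
is that of two points. It turns $K^G(Z)$ into an algebra of matrices, and one
formula for their entries (Lemma 2) gives both faithfulness and the matrices of
the generators. Surjectivity is then reduced to complete flags by the commutation
relation between $\Eb_i$ and $\Fb_j$, used twice. For $n\ge d$ it shows that the
idempotent of the complete flags generates the unit ideal. For $n<d$ it allows one
to descend from a larger value of $n$. For complete flags it suffices to multiply
along a reduced word.

Several ingredients are borrowed, and are proved again here. Fixed point matrices
are a case of the bivariant localization of [CG, 5.11], and it is common practice
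to check Drinfeld's relations on them, see for instance [Ts]. Our check is a
condensed form of the one in [V, 2.2], and Lemma 4 follows [V, 2.4]. Lemma 5 is
the triangularity argument known for the affine Hecke algebra, see [KL] and
[CG, 7.6]. The two idempotents of Section 3 are classical for Schur algebras, see
[G, Chapter 6], and [DDF], [F] in the affine case. What appears to be new is their
use, together with the commutation relation, to remove the induction over orbits
of partial flags.

Section 1 describes the matrices, Section 2 proves Theorem 1 and Section 3 proves
Theorem 2. The only results quoted are the general facts listed in 1.0. Our
statements differ from the printed ones in [V] in two details. The definition of
$\Psi$ includes a factor $q-q^{-1}$, which the relations require and which is
present in the operators of [V, 2.2]. Also, Theorem 2 assumes $n\ge2$, since it is
false for $n=1$ (see 3.1).

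\sect{1. The convolution algebra as an algebra of matrices.}

\subs{1.0. Three facts on equivariant K-theory.}
Fix $n,d\ge1$. Let $G=GL_d\times\CC^\times$ and let $A\subset G$ be the diagonal
torus. Varieties are complex and quasi-projective, and $K^G$, $K^A$ denote
complexified Grothendieck groups of equivariant coherent sheaves. Let $q$ be the
standard character of $\CC^\times$, and let $x_k$ be the weight of the basis vector
$\epsilon_k$ of $\CC^d$. Put $\Ab=\CC[q^{\pm1}]$. The representation ring of $A$ is
$R=\Ab[x_1^{\pm1},\dots,x_d^{\pm1}]$. Let $Q$ be its fraction field. For (a) and
(b) below see [CG, Chapters 5 and 6], and for (c) see [T, Section 2].

(a) If $Y$ is closed and $G$-stable in a $G$-variety $X$, the sequence
$K^G(Y)\to K^G(X)\to K^G(X\setminus Y)$ is exact.

(b) Pull-back to an equivariant vector bundle is an isomorphism on $K^G$. If
$H\supset A$ is a closed connected subgroup of $G$, taking the fibre at the base
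point identifies $K^G(G/H)$ with the invariants in $R$ of the Weyl group of $H$.

(c) Let $X$ be an $A$-variety with finitely many fixed points $p$. The classes
$\Oc_p$ of their structure sheaves form a basis of $K^A(X)\otimes_RQ$. If $X$ is
smooth, the derived fibre of $\Oc_p$ at $p$ is $\Lambda_pX=\prod(1-\chi^{-1})$,
where $\chi$ runs over the weights of $T_pX$. In that case the coefficient of
$\Oc_p$ in a class $\xi$ is therefore $\xi|_p/\Lambda_pX$.

\subs{1.1. The Steinberg variety and its fixed points.}
Let $F$ be the variety of flags
$D=(0=D_0\subseteq D_1\subseteq\dots\subseteq D_n=\CC^d)$. Its components $F_v$ are
indexed by the compositions $v=(v_1,\dots,v_n)$ of $d$, with
$v_i=\dim D_i/D_{i-1}$. Put
\begin{align*}
M&=T^*F=\{(D,y)\in F\times\mathrm{End}(\CC^d)\mid yD_i\subseteq D_{i-1}
\text{ for all } i\},\\
Z&=\{((D,y),(D',y'))\in M\times M\mid y=y'\}.
\end{align*}
An element $(g,c)\in G$ sends $(D,y)$ to $(gD,c^{-2}gyg^{-1})$. The groups $K^G(Z)$
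and $K^A(Z)$ are algebras over $\Ab$ and $R$ for the convolution
$\xi\eta=p_{13*}(p_{12}^*\xi\otimes p_{23}^*\eta)$, where the $p_{ij}:M^3\to M^2$
are the projections and all functors are derived. Restriction from $G$ to $A$ is
an algebra homomorphism.

A \textsl{word} is a sequence $a=(a_1,\dots,a_d)$ of \textsl{letters}
$a_k\in\{1,\dots,n\}$. The index $k$ is the \textsl{position} of the letter $a_k$.
The word has \textsl{weight} $v$ if each letter $i$ occurs $v_i$ times. We identify
$a$ with the flag $D_i=\bigoplus_{a_k\le i}\CC\epsilon_k$ in $F_v\subset M$. The
$A$-fixed points of $F$ and $M$ are the words. Those of $F\times F$ and $Z$ are the
pairs of words.

Put $I_a=\{(k,l)\mid a_k>a_l\}$. The weights of $T_aF$ are the $x_k/x_l$, and those
of the fibre of $M$ over $a$ are the $q^{-2}x_l/x_k$, where $(k,l)\in I_a$. So
$\Lambda_aM=\lambda(I_a)\mu(I_a)$, with the notation
\[
\lambda(I)=\prod_{(k,l)\in I}(1-x_l/x_k),\qquad
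\mu(I)=\prod_{(k,l)\in I}(1-q^2x_k/x_l).
\]

\begin{stat}{Lemma 1}
The elements $\varepsilon_{ab}=\lambda(I_a)^{-1}\mu(I_b)^{-1}\,\Oc_{(a,b)}$ form a
basis of $K^A(Z)\otimes_RQ$, and
$\varepsilon_{ab}\,\varepsilon_{b'c}=\delta_{bb'}\,\varepsilon_{ac}$.
\end{stat}

\begin{pf}
They form a basis by 1.0(c). On $M$ we have
$\Oc_b\otimes\Oc_{b'}=\delta_{bb'}\,\Lambda_bM\cdot\Oc_b$. Hence
$\Oc_{(a,b)}\Oc_{(b',c)}=\delta_{bb'}\,\lambda(I_b)\mu(I_b)\,\Oc_{(a,c)}$.
\end{pf}

Write the image of a class $\xi\in K^G(Z)$ as $\sum\xi_{ab}\,\varepsilon_{ab}$. We
call $(\xi_{ab})$ the \textsl{matrix} of $\xi$. By Lemma 1, convolution corresponds
to the product of matrices.

\subs{1.2. The leading entries.}
Put
\[
\zeta(z)=\frac{qz-q^{-1}}{z-1},\qquad \zeta_{kl}=\zeta(x_k/x_l),\qquad
\Theta_{ab}=\prod_{(k,l)\in I_b\setminus I_a}\zeta_{kl}.
\]
For $Y\subset F\times F$ let $Z_Y$ be the preimage of $Y$ in $Z$. Any two flags have
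a common adapted basis. So $G$ has finitely many orbits in $F\times F$, and each
contains a pair of words. If $O$ is an orbit then $Z_O\to O$ is a vector bundle.
Let $\Omega$ be the relative cotangent bundle of the first projection $O\to F$, and
consider the invertible class
\[
\kappa_O=(-q)^{-\mathrm{rank}\,\Omega}\,\det\Omega\in K^G(O).
\]
By 1.0(b), each class on $Z_O$ is the pull-back of $f\kappa_O$ for a unique
$f\in K^G(O)$.

\begin{stat}{Lemma 2}
Let $Y\subset F\times F$ be closed and $G$-stable, and let $O$ be an orbit which is
open in $Y$. Let $\xi\in K^G(Z)$ be the direct image of a class $\eta\in K^G(Z_Y)$
whose restriction to $Z_O$ is the pull-back of $f\kappa_O$. Then
\[
\xi_{ab}=0\quad\text{if }(a,b)\notin Y,\qquad\qquad
\xi_{ab}=f|_{(a,b)}\,\Theta_{ab}\quad\text{if }(a,b)\in O.
\]
\end{stat}

\begin{pf}
Expand $\eta$ in the basis 1.0(c) for $Z_Y$. Direct image to $Z$ keeps all the terms
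of this expansion, and restriction to $Z_O$ keeps those which lie in $O$. This
gives the first formula, and shows that for $p=(a,b)\in O$ the coefficient of
$\Oc_p$ in $\xi$ is $(f\kappa_O)|_p/\Lambda_pZ_O$.

The stabilizer of $p$ is the intersection of those of $a$ and $b$. So $T_pO$ has the
weights $x_k/x_l$ with $(k,l)\in I_a\cup I_b$, and those with
$(k,l)\in I_b\setminus I_a$ are tangent to the fibre of the first projection. The
fibre of $Z_O$ over $p$ is the intersection of the fibres of $M$ over $a$ and $b$.
Thus $\Lambda_pZ_O=\lambda(I_a\cup I_b)\,\mu(I_a\cap I_b)$, and
\[
\xi_{ab}=(f\kappa_O)|_p\,\frac{\mu(I_b\setminus I_a)}{\lambda(I_b\setminus I_a)}
=f|_p\prod_{(k,l)\in I_b\setminus I_a}
\frac{-x_l}{q\,x_k}\cdot\frac{1-q^2x_k/x_l}{1-x_l/x_k}.
\]
The factor indexed by $(k,l)$ is $\zeta_{kl}$.
\end{pf}

List the orbits once and for all as $O_1,O_2,\dots$, in order of non-decreasing
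dimension.

\begin{stat}{Corollary 3}
Every non-zero class $\xi\in K^G(Z)$ has a \emph{leading orbit} $O$, in the
following sense: $\xi_{ab}=0$ if $(a,b)$ lies in a later orbit, and
$\xi_{ab}/\Theta_{ab}$ is a non-zero element of $R$ for every $(a,b)\in O$. In
particular a class is determined by its matrix.
\end{stat}

\begin{pf}
The sets $Y_m=O_1\cup\dots\cup O_m$ are closed. Take the least $m$ such that $\xi$ is
the direct image of a class $\eta$ on $Z_{Y_m}$, and put $O=O_m$. By 1.0(a), the
restriction of $\eta$ to $Z_O$ is non-zero. So the class $f$ of Lemma 2 is non-zero.
The stabilizer of a pair $(a,b)\in O$ in $GL_d$ is connected, being the group of
units of an algebra. Hence $f|_{(a,b)}\neq0$ by 1.0(b), and Lemma 2 gives the result.
\end{pf}

\subs{1.3. The classes carried by closed orbits.}
If $O$ is a closed orbit and $f\in K^G(O)$, let $\langle f\rangle\in K^G(Z)$ be the
direct image of the pull-back of $f\kappa_O$. Lemma 2, with $Y=O$, gives the whole
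matrix of $\langle f\rangle$.

Take first for $O$ the diagonal of $F_v\times F_v$. By 1.0(b), $f$ is a Laurent
polynomial over $\Ab$ in $n$ groups of $v_1,\dots,v_n$ variables, symmetric in each
group. The matrix of $\langle f\rangle$ is diagonal and is supported on the words $a$
of weight $v$. Its entry at $a$ is obtained by substituting $\{x_k\mid a_k=j\}$ for
the $j$-th group. These classes, for all $v$, span a commutative subalgebra
$\Gamma\subset K^G(Z)$. The choice $f=1$ gives orthogonal idempotents $1_v$ whose sum
is $1$. For $1\le j\le n$ let $\Kc_j^+(z)$ and $\Kc_j^-(z)$ be the series with
coefficients in $\Gamma$ whose entries at $a$ are the expansions, at $z=\infty$ and
at $z=0$, of
\begin{equation}\label{K}
\prod_{l:\,a_l<j}\zeta(z/x_l)\prod_{l:\,a_l>j}\zeta(x_l/z)^{-1}.
\end{equation}
Since $\zeta(\infty)=q$ and $\zeta(0)=q^{-1}$, their constant terms are
$\sum_vq^{\pm(d-v_j)}1_v$.

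Next let $1\le i<n$, and consider the pairs $(D,D')$ with $D_j=D'_j$ for all $j\ne i$.
Those for which $D'_i$ is a hyperplane in $D_i$ form a union of closed orbits, each
carrying the line bundle $L=D_i/D'_i$. For $r\in\ZZ$ let $\Ec_{i,r}$ be the sum of the
classes $\langle L^r\rangle$ over these orbits. Define $\Fc_{i,r}$ in the same way
from the pairs for which $D_i$ is a hyperplane in $D'_i$, with $L=D'_i/D_i$. These
are the classes of [V, 2.3]. Put
\[
\Ec_i(z)=\sum_{r\in\ZZ}\Ec_{i,r}z^{-r},\qquad
\Fc_i(z)=\sum_{r\in\ZZ}\Fc_{i,r}z^{-r},\qquad \delta(z)=\sum_{r\in\ZZ}z^r.
\]
By Lemma 2, the non-zero entries of $\Ec_i(z)$ and $\Fc_i(z)$ are the following ones,
where $a$ and $b$ differ at the position $k$ only:
\begin{equation}\label{EF}
\begin{aligned}
\Ec_i(z)_{ab}&=\delta(x_k/z)\prod_{l\ne k:\ a_l=i}\zeta_{kl}
&&\quad\text{if } a_k=i,\ b_k=i+1,\\
\Fc_i(z)_{ab}&=\delta(x_k/z)\prod_{l\ne k:\ a_l=i+1}\zeta_{lk}
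&&\quad\text{if } a_k=i+1,\ b_k=i.
\end{aligned}
\end{equation}

\sect{2. The homomorphism from the quantum loop algebra.}

\subs{2.1. Generators and relations.}
We use the presentation of [V, 2.1], which comes from [DF]. Let $\Ub$ be the
$\Ab$-algebra generated by the coefficients of the series
\[
\Eb_i(z)=\sum_{r\in\ZZ}\Eb_{i,r}z^{-r},\qquad
\Fb_i(z)=\sum_{r\in\ZZ}\Fb_{i,r}z^{-r},\qquad
\Kb_j^\pm(z)=\Kb_j^{\pm1}+\sum_{r>0}\Kb_{j,\pm r}z^{\mp r},
\]
where $1\le i<n$ and $1\le j\le n$, subject to the relations below. We write
$[m]=(q^m-q^{-m})/(q-q^{-1})$.

(a) The coefficients of all the $\Kb_j^\pm(z)$ commute, and $\Kb_j\Kb_j^{-1}=1$.

(b) Let $g_{ij}$ be $\zeta(w/z)$ if $j=i$, $\zeta(z/w)$ if $j=i+1$, and $1$ otherwise.
Expanding it in powers of $z^{\mp1}$,
\[
\Kb_j^\pm(z)\Eb_i(w)=g_{ij}\,\Eb_i(w)\Kb_j^\pm(z),\qquad
\Kb_j^\pm(z)\Fb_i(w)=g_{ij}^{-1}\,\Fb_i(w)\Kb_j^\pm(z).
\]

(c) $[\Eb_i(z),\Fb_j(w)]=\delta_{ij}\,(q-q^{-1})\,\delta(z/w)\,
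\bigl(\Kb_{i+1}^+(z)/\Kb_i^+(z)-\Kb_{i+1}^-(z)/\Kb_i^-(z)\bigr)$.

(d) The series $\Eb_i(z)$ and $\Eb_j(w)$ commute if $|i-j|>1$, and
\begin{align*}
(z-q^2w)\,\Eb_i(z)\Eb_i(w)&=(q^2z-w)\,\Eb_i(w)\Eb_i(z),\\
(z-w)\,\Eb_i(z)\Eb_{i+1}(w)&=(q^{-1}z-qw)\,\Eb_{i+1}(w)\Eb_i(z).
\end{align*}

(e) If $|i-j|=1$, the following series has zero symmetrization in $z_1,z_2$:
\[
\Eb_i(z_1)\Eb_i(z_2)\Eb_j(w)-[2]\,\Eb_i(z_1)\Eb_j(w)\Eb_i(z_2)
+\Eb_j(w)\Eb_i(z_1)\Eb_i(z_2).
\]

(f) The relations (d) and (e) also hold with each series $\Eb_i(z)$ replaced by
$\Fb_{n-i}(z^{-1})$.

The algebra of [V] is $\Ub\otimes_\Ab\CC(q)$. After a change of variables, (f) is the
usual list of relations among the $\Fb_i(z)$.

\subs{2.2. Construction of $\Psi$.}

\begin{stat}{Theorem 1}
There is a unique homomorphism of $\Ab$-algebras $\Psi:\Ub\to K^G(Z)$ such that
\[
\Eb_i(z)\mapsto(q-q^{-1})\,\Ec_i(z),\qquad
\Fb_i(z)\mapsto(q-q^{-1})\,\Fc_i(z),\qquad
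\Kb_j^\pm(z)\mapsto\Kc_j^\pm(z).
\]
\end{stat}

\begin{pf}
By Corollary 3 it suffices to check the relations on the matrices \eqref{K} and
\eqref{EF}. Relation (a) is clear. Changing the letter at position $k$ from $i+1$ to
$i$ multiplies \eqref{K} by the value of $g_{ij}$ at $w=x_k$, and this gives (b).
Replacing each $x_k$ by $x_k^{-1}$ and each letter $i$ by $n+1-i$ defines an
automorphism of the matrix ring which sends $\Ec_i(z)$ to $\Fc_{n-i}(z^{-1})$. So (f)
follows from (d) and (e).

The relations (c), (d), (e) involve products of the same two or three factors
\eqref{EF}, taken in different orders. The row $a$ of such a product is a sum over
the ways of assigning a position to each factor. The factors, read from left to
right, then change the letters at their positions. Fix $a$ and an assignment. The
final word, the delta functions, and those $\zeta$'s which involve an unassigned
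position do not depend on the order of the factors. Call the product of the
remaining $\zeta$'s the \textsl{contribution} of the order. It is zero by convention
if the changes cannot be made in that order, and we ignore the assignments for
which no order is possible. Because of the delta functions, the variable of a
factor with position $k$ may be replaced by $x_k$.

We need two identities, in which $h,k,l$ are distinct:
\begin{equation}\label{id}
\zeta(z)+\zeta(z^{-1})=[2],\qquad\qquad
1+\zeta_{hk}\zeta_{hl}=\zeta_{kl}\zeta_{hk}+\zeta_{lk}\zeta_{hl}.
\end{equation}
The first is immediate. The two sides of the second, as functions of $x_h$, have
the same simple poles and residues, and the same value $1+q^2$ at infinity.

\textsl{Relation} (c). Assign $k$ to $\Ec_i(z)$ and $l$ to $\Fc_j(w)$. If $k\ne l$, the
two orders have the same contribution, namely $\zeta_{kl}$ if $j\in\{i-1,i\}$ and $1$
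otherwise. If $k=l$, then $i=j$ and the final word is $a$. So $[\Ec_i(z),\Fc_j(w)]$
vanishes for $i\ne j$. For $i=j$ it is diagonal, and its entry at $a$ is
\[
\delta(z/w)\sum_{k:\ a_k\in\{i,i+1\}}c_k\,\delta(x_k/z),\qquad
c_k=\pm\prod_{l\ne k:\ a_l=i}\zeta_{kl}\prod_{l\ne k:\ a_l=i+1}\zeta_{lk},
\]
with the sign $+$ if $a_k=i$ and $-$ if $a_k=i+1$. On the other hand, the entries at
$a$ of $\Kc_{i+1}^\pm(z)/\Kc_i^\pm(z)$ are the two expansions of
\[
\prod_{l:\,a_l=i}\zeta(z/x_l)\prod_{l:\,a_l=i+1}\zeta(x_l/z)
=\text{constant}+\sum_kc_k\,\zeta(z/x_k),
\]
where the equality follows by comparing residues in $z$. The expansion of $\zeta(z)$
at $\infty$ minus its expansion at $0$ is $(q-q^{-1})\,\delta(z)$. This proves (c).

\textsl{Relation} (d). Assign $k$ to $\Ec_i(z)$ and $l$ to $\Ec_j(w)$, where $i\le j$.
If $k=l$, then $j=i+1$ and $\Ec_i(z)$ comes first, and this term is killed by $z-w$.
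If $k\ne l$, the contributions of $\Ec_i(z)\Ec_j(w)$ and of $\Ec_j(w)\Ec_i(z)$ are
\[
\zeta_{kl}\text{ and }\zeta_{lk}\quad(j=i),\qquad
\zeta_{lk}\text{ and }1\quad(j=i+1),\qquad
1\text{ and }1\quad(j>i+1).
\]
Now $(x_k-q^2x_l)\,\zeta_{kl}=(q^2x_k-x_l)\,\zeta_{lk}$ and
$(x_k-x_l)\,\zeta_{lk}=q^{-1}x_k-qx_l$, as required.

\textsl{Relation} (e). Assign $k,l,h$ to $\Ec_i(z_1),\Ec_i(z_2),\Ec_j(w)$. Since letters
only increase, we have $k\ne l$. By symmetry we may assume $h\ne l$. For each place of
the factor $\Ec_j(w)$, the table gives the sum of the contributions of the two orders
of the other factors.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 &\text{last}&\text{middle}&\text{first}\\ \hline
j=i+1,\ h\ne k&[2]\,\zeta_{hk}\zeta_{hl}&\zeta_{kl}\zeta_{hk}+\zeta_{lk}\zeta_{hl}&[2]\\
j=i-1,\ h\ne k&[2]&\zeta_{lk}\zeta_{kh}+\zeta_{kl}\zeta_{lh}&[2]\,\zeta_{kh}\zeta_{lh}\\
j=i+1,\ h=k&[2]\,\zeta_{kl}&\zeta_{kl}&0\\
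j=i-1,\ h=k&0&1&[2]
\end{array}
\]
In each row the two outer entries add up to $[2]$ times the middle one. For the first
row this is \eqref{id}, and for the second it is \eqref{id} with the $x$'s inverted.
This proves (e).
\end{pf}

For later use we record the coefficient of $z^0w^0$ in (c):
\begin{equation}\label{sl2}
1_v\,(\Ec_{i,0}\Fc_{i,0}-\Fc_{i,0}\Ec_{i,0})=[v_i-v_{i+1}]\,1_v.
\end{equation}

\sect{3. Surjectivity.}

\subs{3.1. The statement.}
For $t\in\CC^\times$ let $\Psi_t:\Ub_t\to K^G(Z)_t$ be the specialization of $\Psi$ at
$q=t$.

\begin{stat}{Theorem 2}
Let $n\ge2$. Then $\Psi_t$ is onto for every $t$ which is not a root of unity, and so
is $\Psi\otimes_\Ab\CC(q)$.
\end{stat}

The case $n=1$ must be excluded. There $\Kc_1^\pm(z)=1$, so that the image of $\Psi$
is $\Ab$, while $K^G(Z)$ is the representation ring of $G$.

Let $\Bb$ be the ring obtained from $\Ab$ by inverting $q^m-1$ for all $m\ge1$. Put
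$\Cv=K^G(Z)\otimes_\Ab\Bb$, and let $\Sv\subset\Cv$ be the image of
$\Ub\otimes_\Ab\Bb$. By Corollary 3 we may regard $K^G(Z)\subset\Cv$ as rings of
matrices over $Q$. The base changes in Theorem 2 factor through $\Bb$, so it is enough
to prove that $\Sv=\Cv$. Note that $q-q^{-1}$ and the $[m]$ with $m\ge1$ are units of
$\Bb$. In particular $\Ec_{i,r}$ and $\Fc_{i,r}$ lie in $\Sv$. From now on $n\ge2$.

\subs{3.2. The diagonal classes.}

\begin{stat}{Lemma 4}
The algebra $\Sv$ contains $\Gamma$.
\end{stat}

\begin{pf}
We have $\Psi(\Kb_j)=\sum_vq^{d-v_j}1_v$, and the difference of two distinct powers of
$q$ is a unit of $\Bb$. So $1_v\in\Sv$ by Lagrange interpolation.

Fix an integer $r\ne0$, of sign $\pm$, and put $u=q^{2r}$. Let $P_j\in\Gamma$ be the
power sum whose entry at $a$ is $\sum_{a_k=j}x_k^r$. By \eqref{K}, the coefficient of
$z^{-r}$ in $\log\Psi(\Kb_j^{\mp1}\Kb_j^\pm(z))$ is $(1-u^{-1})H_j/|r|$, where
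\[
H_j=\sum_{i<j}P_i+u\sum_{i>j}P_i.
\]
Hence $H_j\in\Sv$. We compute modulo the $\Bb$-submodule $\Sv$. From
$H_{j+1}-H_j=P_j-uP_{j+1}$ we get $P_j\equiv u^{n-j}P_n$. Therefore
\[
0\equiv H_n\equiv(u+u^2+\dots+u^{n-1})\,P_n.
\]
The coefficient is a unit of $\Bb$ because $n\ge2$. So all the $P_j$ lie in $\Sv$. By
Newton's formulas, these power sums, for all $r\ne0$, generate the $\Ab$-algebra
$\Gamma$ together with the $1_v$.
\end{pf}

\subs{3.3. Complete flags.}
In this subsection $n\ge d$. Put $\omega=(1,\dots,1,0,\dots,0)$, so that $F_\omega$ is
the variety of complete flags.

\begin{stat}{Lemma 5}
The algebra $\Sv$ contains $1_\omega\Cv1_\omega$.
\end{stat}

\begin{pf}
The symmetric group $S_d$ acts simply transitively on the words of weight $\omega$, by
$(\sigma a)_k=\sigma(a_k)$. The orbits in $F_\omega\times F_\omega$ are the relative
positions $O(\sigma)$, $\sigma\in S_d$, and the fixed points of $O(\sigma)$ are the pairs
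$(a,\sigma a)$. The set $I_{\sigma a}\setminus I_a$ has $\ell(\sigma)$ elements, where
$\ell$ is the length. In particular $\dim O(\sigma)=\dim F_\omega+\ell(\sigma)$.

For $1\le i<d$ let $s_i$ be the transposition $(i,i+1)$, and put
$\tau_i=1_\omega\Ec_{i,0}\Fc_{i,0}\in\Sv$. Let $a$ be a word of weight $\omega$, with
$a_k=i$ and $a_l=i+1$. By \eqref{EF}, the row $a$ of $\tau_i$ vanishes outside the
columns $a$ and $s_ia$, and
\[
(\tau_i)_{a,s_ia}=\zeta_{kl}=\Theta_{a,s_ia}.
\]
For each $\sigma$ choose a reduced expression $s_{i_m}\cdots s_{i_1}$, and put
$T_\sigma=1_\omega\tau_{i_1}\cdots\tau_{i_m}$. A proper subword has length less than
$m$. So the entries of $T_\sigma$ vanish on the orbits later than $O(\sigma)$, and the
entry at $(a,\sigma a)$ comes from the single path
$a,\ s_{i_1}a,\ s_{i_2}s_{i_1}a,\dots,\sigma a$. For each of the $m$ steps $b\to b'$ of
this path, $I_{b'}\setminus I_b$ is a singleton. These $m$ singletons cover the set
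$I_{\sigma a}\setminus I_a$, which has $m$ elements, so they partition it. Thus
\[
(T_\sigma)_{a,\sigma a}=\Theta_{a,\sigma a}.
\]

Now let $\xi\in1_\omega K^G(Z)1_\omega$ be non-zero, with leading orbit $O(\sigma)$, and
take $a=(1,2,\dots,d)$. By Corollary 3, $\xi_{a,\sigma a}=f\,\Theta_{a,\sigma a}$ for some
$f\in R$. Since $K^G(F_\omega)=R$, there is a class $\gamma\in1_\omega\Gamma$ with
$\gamma_{aa}=f$. The entries of $\xi-\gamma T_\sigma$ vanish on the orbits later than
$O(\sigma)$, and at one point of $O(\sigma)$. By Corollary 3 again, this class is zero
or has an earlier leading orbit. As $\gamma T_\sigma\in\Sv$ by Lemma 4, induction gives
$\xi\in\Sv$.
\end{pf}

\begin{stat}{Lemma 6}
The two-sided ideal $\Sv1_\omega\Sv$ of $\Sv$ contains $1$.
\end{stat}

\begin{pf}
Suppose that $(v_i,v_{i+1})=(m,0)$ with $m\ge1$, and let $v'$ be obtained from $v$ by
replacing these two entries by $(m-1,1)$. By \eqref{EF} we have $1_v\Fc_{i,0}=0$ and
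$1_v\Ec_{i,0}=\Ec_{i,0}1_{v'}$. So \eqref{sl2} reads
\[
[m]\,1_v=\Ec_{i,0}\,1_{v'}\,\Fc_{i,0}.
\]
In the same way, $[m]\,1_v=\Fc_{i,0}\,1_{v'}\,\Ec_{i,0}$ if $v'$ is obtained by replacing
$(0,m)$ by $(1,m-1)$. In both cases $1_v\in\Sv1_{v'}\Sv$. It remains to see that such
moves lead from any $v$ to $\omega$.

The moves with $m=1$ exchange a $0$ with an adjacent $1$. If $v$ has an entry
$m\ge2$, then it also has an entry $0$, because $n\ge d$. Choose two such entries as
close to each other as possible, so that only $1$'s lie between them. Bring the $0$
next to the $m$, and apply the move to this pair. The number of zeros drops by one.
Repeating this we reach a sequence of $0$'s and $1$'s, which exchanges turn into
$\omega$.
\end{pf}

\subs{3.4. End of the proof.}

\begin{pf}[Proof of Theorem 2]
If $n\ge d$, Lemmas 6 and 5 give
\[
\Cv=(\Sv1_\omega\Sv)\,\Cv\,(\Sv1_\omega\Sv)\subset\Sv\,(1_\omega\Cv1_\omega)\,\Sv\subset\Sv.
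\]

Let $n<d$, and mark with a prime the objects attached to $d$-step flags in $\CC^d$. We
have just shown that $\Cv'=\Sv'$. The relations 2.1(b) and 2.1(c) allow one to move the
$\Fb$'s to the left and the $\Eb$'s to the right of any monomial. So $\Cv'$ is spanned
over $\Bb$ by products
\[
\xi=\Fc'_{i_1,r_1}\cdots\Fc'_{i_k,r_k}\ \gamma\ \Ec'_{j_1,m_1}\cdots\Ec'_{j_l,m_l},
\qquad\gamma\in\Gamma'.
\]
Repeating the last space of a flag identifies $F$ with a union of components of $F'$,
and $Z$ with the part of $Z'$ over $F\times F$. Thus $\Cv=e\,\Cv'e$, where $e\in\Gamma'$
is the projector on the words whose letters are all at most $n$. By \eqref{EF},
\[
\Ec'_{i,r}\,e=\Ec_{i,r}\ \text{ and }\ e\,\Fc'_{i,r}=\Fc_{i,r}\quad\text{if }i<n,
\qquad\quad \Ec'_{i,r}\,e=e\,\Fc'_{i,r}=0\quad\text{if }i\ge n.
\]
Since $e$ is the unit of $\Cv$, we can apply these formulas repeatedly from both ends
of $e\xi e$. We find that $e\xi e$ is either zero or equal to
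\[
\Fc_{i_1,r_1}\cdots\Fc_{i_k,r_k}\,(e\gamma e)\,\Ec_{j_1,m_1}\cdots\Ec_{j_l,m_l}.
\]
Here $e\gamma e\in\Gamma$, so $e\xi e\in\Sv$ by Lemma 4. Hence $\Cv=\Sv$.
\end{pf}

\vspace{7mm}
\begin{center}\textbf{References}\end{center}

\begin{list}{}{\setlength{\leftmargin}{1.7cm}\setlength{\labelwidth}{1.4cm}
\setlength{\itemsep}{0pt}\renewcommand{\makelabel}[1]{[#1]\hfil}}

\item[BLM] Beilinson, A., Lusztig, G., MacPherson, R.: A geometric setting for the
quantum deformation of $GL_n$. \textsl{Duke Math. J.}, \textbf{61} (1990), 655--677.

\item[CG] Chriss, N., Ginzburg, V.: Representation theory and complex geometry.
\textsl{Birkh\"auser} (1997).

\item[DDF] Deng, B., Du, J., Fu, Q.: A double Hall algebra approach to affine quantum
Schur--Weyl theory. \textsl{Cambridge University Press} (2012); arXiv:1010.4619.

\item[DF] Ding, J., Frenkel, I.: Isomorphism of two realizations of quantum affine
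algebra $U_q(\widehat{\mathfrak{gl}}(n))$. \textsl{Comm. Math. Phys.}, \textbf{156}
(1993), 277--300.

\item[F] Fu, Q.: Affine quantum Schur algebras at roots of unity. arXiv:1205.2997.

\item[G] Green, J.A.: Polynomial representations of $GL_n$. \textsl{Lecture Notes in
Math.}, \textbf{830}, Springer (1980).

\item[GV] Ginzburg, V., Vasserot, E.: Langlands reciprocity for affine quantum groups
of type $A_n$. \textsl{Internat. Math. Res. Notices}, \textbf{3} (1993), 67--85.

\item[KL] Kazhdan, D., Lusztig, G.: Proof of the Deligne--Langlands conjecture for
Hecke algebras. \textsl{Invent. Math.}, \textbf{87} (1987), 153--215.

\item[LSX] Luo, L., Su, C., Xu, Z.: Affine iquantum groups and Steinberg varieties of
type C, II. arXiv:2605.09589.

\item[LXY] Luo, L., Xu, Z., Yang, Y.: Geometric construction of Schur algebras.
arXiv:2411.18273.

\item[S] Schiffmann, O.: Quantum affine algebras at roots of unity and equivariant
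K-theory. arXiv:math/9808038.

\item[T] Thomason, R.W.: Une formule de Lefschetz en K-th\'eorie \'equivariante
alg\'ebrique. \textsl{Duke Math. J.}, \textbf{68} (1992), 447--462.

\item[Ts] Tsymbaliuk, A.: Quantum affine Gelfand--Tsetlin bases and quantum toroidal
algebra via K-theory of affine Laumon spaces. \textsl{Selecta Math.}, \textbf{16}
(2010), 173--200.

\item[V] Vasserot, E.: Affine quantum groups and equivariant K-theory.
\textsl{Transform. Groups}, \textbf{3} (1998), 269--299. Cited with the numbering of
arXiv:math/9803024.

\end{list}

\end{document}
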